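\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\diff}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Uniform-in-time partial locking]{Uniform-in-time partial locking in the finite Kuramoto model with vanishing noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify Kuramoto's partially locked state for $n$ oscillators on an infinite time horizon. The frequencies are sampled from a Lorentzian law or a mixture of concentric Lorentzian laws, the coupling is any supercritical constant, and the phases receive independent errors of size $\sigma\le n^{-1/2}$ once per unit time. For arbitrary initial phases and polynomially small $\sigma$, the mean-square Wasserstein distance to the partially locked profile, modulo rotations, is $O((\log n)^{10}/n)$ on every time window of length $n$. The power of $n$ is optimal, and convergence persists for $\sigma$ as small as $\exp(-n^c)$, $c<1/4$. The main step shows that the Ott--Antonsen reduction holds for the finite system uniformly in time, at every coupling and for a class of laws that also contains the Gaussians.
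\end{abstract}
\maketitle

\section{Introduction}

We study $n\ge2$ oscillators whose phases $\theta_j\in\mathbb R/2\pi\mathbb Z$ obey the Kuramoto equation \cite{K75}
\begin{equation}\label{eq:model}
\partial_t\theta_j=\omega_j+\frac Kn\sum_{l=1}^n\sin(\theta_l-\theta_j),\qquad j=1,\dots,n.
\end{equation}
Here $K>0$, and the natural frequencies $\omega_j$ are drawn once, independently, from a density $g$. We write
\[
z_j=e^{i\theta_j},\qquad \mu_t^n=\frac1n\sum_{j=1}^n\delta_{\theta_j(t)},\qquad M_p(t)=\frac1n\sum_{j=1}^nz_j(t)^p,\qquad R_t=|M_1(t)|.
\]

For even unimodal $g$ and $K>K_c:=2/(\pi g(0))$, Kuramoto predicted that the order parameter $R_t$ settles at the positive root $R_*$ of
\begin{equation}\label{eq:self}
1=K\int_{-\pi/2}^{\pi/2}\cos^2\theta\;g(KR_*\sin\theta)\diff\theta .
\end{equation}
The predicted state is \emph{partially locked}. Oscillators with $|\omega|\le KR_*$ rest at $\arcsin(\omega/KR_*)$. The others keep drifting, with phase density proportional to $|\omega-KR_*\sin\theta|^{-1}$.

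This calculation is made at $n=\infty$. In 1986 Kopell asked for a theorem at finite $n$: for most frequencies and most initial phases, $R_t$ should stay within $O(n^{-1/2})$ of $R_*$ for a large fraction of the time. See Strogatz \cite[Section 5]{S00}, who also explains why one should not expect a bound at every instant: the drifting oscillators can occasionally align.

We answer a version of this question in which \eqref{eq:model} is subject to extremely small errors. The equation is solved exactly between integer times, and
\begin{equation}\label{eq:kicks}
\theta_j(k)=\theta_j(k-)+\sigma\xi_{j,k},\qquad k=1,2,\dots,
\end{equation}
where the \emph{kicks} $\xi_{j,k}$ are independent and uniform on $[-1,1]$. One may think of rounding errors of size $\sigma=n^{-100}$ or $\sigma=\exp(-n^{1/5})$. Our estimates hold on windows of length $n$, over which such kicks add up to a vanishing angle.

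\textbf{Uniform-in-time mean-field limits.}
The classical mean-field estimate for \eqref{eq:model} reaches times of order $\log n$ \cite{L05}. For the limiting equation, the bifurcation at $K_c$ and the local stability of partial locking are established in \cite{MS07,C15,D16,DFG18}. The review \cite{DF18} records the absence of rigorous results for the finite system when coupling and heterogeneity are comparable.

Uniform-in-time estimates are available when the entire population locks. This is the setting of the contraction estimates of Carrillo, Choi, Ha, Kang and Kim \cite{CCHKK}. For identical frequencies, Kuehn and Landi \cite{KL26} treat trajectories on the unstable manifolds of incoherent equilibria. Chen, Lin and Parmaksiz \cite{CLP26}, whose work is our starting point, prove uniform-in-time propagation of chaos on spheres of every dimension for $L^p$ data with nonzero mean. With Brownian noise of fixed strength and identical frequencies, long-time and uniform-in-time results modulo rotations are proved in \cite{BGP14,DT25,B26}. With such noise and weak frequency disorder, Lu\c con and Poquet \cite{LP17} reach times of order $\sqrt n$.

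The argument of \cite{CLP26} joins a finite-time estimate to the fact that a synchronized cluster hardly moves. Under partial locking, a positive fraction of the population never stops moving. Each oscillator is correlated with the field that drives it through an arbitrarily long history. Moreover, a rare alignment may damage the locked cluster, so an estimate for all time has to show that the system recovers from any configuration.

\textbf{Contributions.}
For Lorentzian frequencies, the case solved in \cite{K75}, and for mixtures of concentric Lorentzians, we prove the statement proposed by Kopell for \eqref{eq:model}--\eqref{eq:kicks}, up to powers of $\log(n/\sigma)$. It holds at every $K>K_c$ and from every initial configuration. To our knowledge, no earlier estimate covers an infinite horizon in a partially locked regime with vanishing noise. We also prove that the reduction of Ott and Antonsen \cite{OA08} describes the finite system uniformly in time, at nearly the sampling rate. This second theorem holds for every $K$ and includes Gaussian and bimodal laws. Attraction to the Ott--Antonsen manifold was known for the infinite population \cite{OA09,DF18}.

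We do not settle Kopell's question in its original form. Our proofs need $\sigma>0$, they lose logarithmic factors, and the identification of the limit uses the Lorentzian form of $g$.

\textbf{Organization.}
Section \ref{sec:main} contains the statements and an outline of the proofs. Section \ref{sec:lock} studies the reduced equation under forcing, and Section \ref{sec:inst} bounds the duration of a visit to incoherence. Section \ref{sec:red} proves the reduction and the main results. Appendix \ref{app} lists the standard inequalities we use.

\section{Main results}\label{sec:main}

Let $W_2$ be the quadratic Wasserstein distance for arc length on the circle, and let $P_y(\omega)=y/(\pi(y^2+\omega^2))$ be the Lorentzian density of width $y$. Positive constants $c,C$ depend only on $g$ and $K$. We set
\[
\ell:=\log(n/\sigma).
\]

\subsection{Assumptions}

\begin{assumption}\label{a:rand}
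The phases solve \eqref{eq:model}--\eqref{eq:kicks} with $0<\sigma\le n^{-1/2}$. The frequencies are i.i.d.\ with density $g$ and independent of the kicks. The initial phases are arbitrary measurable functions of the frequencies.
\end{assumption}

\begin{assumption}\label{a:an}
For some $A\ge1$, $y_0>0$ and finite signed measure $h$, we have $g(\omega)\le A/(1+\omega^2)$ and $g=P_{y_0}*h$.
\end{assumption}

\begin{assumption}\label{a:lor}
We have $g=\int P_y\diff\lambda(y)$ for a probability measure $\lambda$ on an interval $[y_0,y_1]\subset(0,\infty)$, and $K>K_c=2/\int y^{-1}\diff\lambda$.
\end{assumption}

Assumption \ref{a:lor} implies Assumption \ref{a:an}. The latter also holds for finite mixtures of Gaussians and Lorentzians with arbitrary centers. For the standard Gaussian, $h$ has Fourier transform $e^{y_0|\tau|-\tau^2/2}\in H^1(\mathbb R)$, so $h\in L^1$. If $\varphi$ is bounded and holomorphic in the upper half-plane and continuous up to the real axis, the Poisson formula gives, under the respective assumptions,
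\begin{equation}\label{eq:poisson}
\int\varphi g\diff\omega=\int\varphi(\omega+iy_0)\diff h(\omega),\qquad
\int\varphi g\diff\omega=\int\varphi(iy)\diff\lambda(y).
\end{equation}

Under Assumption \ref{a:lor}, let $\mu_*$ be the phase distribution of the partially locked state. At frequency $\omega$, the mean of $e^{ip\theta}$ in that state is the boundary value of $\bigl(KR_*/(\sqrt{K^2R_*^2-\omega^2}-i\omega)\bigr)^p$. Hence, for $p\ge1$,
\begin{equation}\label{eq:pls}
\int e^{ip\theta}\diff\mu_*=\int\beta_y(R_*)^p\diff\lambda(y),\qquad
\beta_y(R):=\frac{KR}{y+\sqrt{y^2+K^2R^2}},
\end{equation}
and \eqref{eq:self} reads $R_*=\int\beta_y(R_*)\diff\lambda$. In particular, $\mu_*$ is a mixture of Poisson kernels and has a density bounded below. For $g=P_y$ one finds $R_*=\sqrt{1-2y/K}$. With $\mu_*^\psi$ the rotation of $\mu_*$ by the angle $\psi$, define
\[
\dist(\mu):=\min_\psi W_2(\mu,\mu_*^\psi).
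\]
Since $e^{i\theta}$ is $1$-Lipschitz, $|R_t-R_*|\le\dist(\mu_t^n)$.

\subsection{Uniform-in-time partial locking}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{a:rand} and \ref{a:lor},
\begin{equation}\label{eq:main}
\sup_{T\ge0}\ \frac1n\int_T^{T+n}\E\dist(\mu_t^n)^2\diff t\le C\,\frac{\ell^4(\log n)^6}{n}.
\end{equation}
\end{theorem}

The bound is $O((\log n)^{10}/n)$ when $\sigma$ is a fixed negative power of $n$. It tends to zero whenever $\sigma\ge\exp(-n^c)$ with $c<1/4$. For a fixed sample of frequencies it gives the following.

\begin{corollary}\label{cor:kopell}
Let Assumptions \ref{a:rand} and \ref{a:lor} hold, and let $\eta\in(0,1)$. With probability at least $1-\eta$, the frequencies are such that, from every initial configuration, almost surely,
\[
\limsup_{T\to\infty}\frac1T\int_0^T\dist(\mu_t^n)^2\diff t\le C\,\frac{\ell^4(\log n)^6}{\eta n}.
\]
Consequently, $|R_t-R_*|\le C\eta^{-1}\ell^2(\log n)^3n^{-1/2}$ outside a set of times of upper density at most $\eta$.
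\end{corollary}

To state the reduction, put $q(t)=KM_1(t)/2$. Then \eqref{eq:model} says that $z_j$ solves
\begin{equation}\label{eq:ric}
\partial_tw=i\omega w+q-\bar qw^2
\end{equation}
with $\omega=\omega_j$. For $\im\omega\ge0$, let $m_t(\omega)$ solve \eqref{eq:ric} with the same random field $q$, without kicks, and with $m_0(\omega)=0$. The Ott--Antonsen prediction for $M_p$ is
\[
Z_p(t):=\int m_t(\omega)^pg(\omega)\diff\omega .
\]

\begin{theorem}\label{thm:red}
Under Assumptions \ref{a:rand} and \ref{a:an}, for every $K>0$ and every integer $p\ge1$,
\[
\sup_{T\ge0}\ \frac1n\int_T^{T+n}\E|M_p(t)-Z_p(t)|^2\diff t\le Cp\,\frac{\ell^3(\log n)^6}{n}.
\]
\end{theorem}

The mean-field Ott--Antonsen equation is \eqref{eq:ric} for $m$ with $q=KZ_1/2$. Theorem \ref{thm:red} says that the finite system obeys it for all time, up to a forcing $M_1-Z_1$ that is small in mean square. The proof uses only that $|q|\le K/2$ and that $q$ on $[k,k+1)$ is determined at time $k$. It therefore also applies with a phase lag or a prescribed bounded external field.

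The proof of Theorem \ref{thm:red} has three steps. First, we replace $q$ on each unit interval by one of $\exp(C\ell^2)$ fixed fields and hide the error in the kicks, so that it does not accumulate. Second, for a fixed field, conformal invariance of the Dirichlet integral limits the correlation between a test signal and the difference of two solutions. Third, a dyadic decomposition of time makes the resulting sampling estimate uniform over all the fields.

Theorem \ref{thm:main} then follows from two facts. A Lyapunov function forces $R_t$ to be near $0$ or near $R_*$ at most times. A visit to incoherence is unlikely to last longer than $C\ell$, and this costs one more factor of $\ell$.

The order $1/n$ in \eqref{eq:main} cannot be improved uniformly in the width of $g$. Fix the initial phases and consider the widths $y$ and $y+n^{-1/2}$, both below $K/2$. The two laws of $(\omega_1,\dots,\omega_n)$ have Hellinger affinity bounded below, while the two values of $R_*$ differ by at least $cn^{-1/2}$. Le Cam's two-point bound, applied to the time average of $R_t$, shows that the left side of \eqref{eq:main} is at least $c/n$ for one of the two widths.

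\section{Quantitative partial locking}\label{sec:lock}

A \emph{field} is a measurable function $q$ with $|q|\le K/2$. Given a field, a frequency with $\im\omega\ge0$ and numbers $\xi_k\in[-1,1]$, let $F_{s,t}$ be the solution map of \eqref{eq:ric} from time $s$ to time $t$, with $w$ multiplied by $e^{i\sigma\xi_k}$ at each integer $k\in(s,t]$. The M\"obius structure of these maps and its link with hyperbolic geometry are well known \cite{WS94,MMS09,CEM17}.

\begin{lemma}\label{lem:contr}
The map $F_{s,t}$ sends the closed unit disc into itself. It is jointly continuous in $(\omega,u)$, holomorphic in each variable in the interior, and an automorphism of the disc for real $\omega$. If $\im\omega\ge y>0$, then
\[
|F_{s,t}(u)-F_{s,t}(v)|\le Ce^{-y(t-s)}|u-v|,
\]
and $|F_{s,t}(u)|\le\rho$ whenever $t\ge s+1$ or $u=0$. Here $C$ and $\rho<1$ depend only on $y$ and $K$.
\end{lemma}

\begin{proof}
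The quantity $x=1-|w|^2$ is unchanged by kicks and satisfies
\begin{equation}\label{eq:x}
\partial_tx=2(\im\omega)|w|^2-2\re(\bar qw)\,x .
\end{equation}
Thus the disc is invariant, and so is the circle when $\omega$ is real. Between kicks, $w=w_1/w_2$, where
\begin{equation}\label{eq:lin}
\partial_tw_1=i\omega w_1+qw_2,\qquad \partial_tw_2=\bar qw_1,\qquad (w_1,w_2)(s)=(u,1).
\end{equation}
Since $|w|\le1$, we have $|w_2(t)|\ge e^{-K(t-s)/2}$. This gives the regularity and the M\"obius form.

If $\im\omega\ge y$, then $\partial_tx\ge2y-(2y+K)x$, which gives $\rho$. Two solutions satisfy $\partial_t(w-\tilde w)=(i\omega-\bar q(w+\tilde w))(w-\tilde w)$. Their distance therefore grows by at most $e^K$ on $[s,s+1]$. Afterwards both lie in $\{|w|\le\rho\}$, and \eqref{eq:x} yields
\[
\partial_t\log\frac{|w-\tilde w|^2}{(1-|w|^2)(1-|\tilde w|^2)}\le-2y .
\]
The ratio is unchanged by kicks, and the estimate follows.
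\end{proof}

We will often use that $|u^p-v^p|\le C|u-v|$ for $|u|,|v|\le\rho$, uniformly in $p$.

Now let Assumption \ref{a:lor} hold, so that $Z_p=\int m_t(iy)^p\diff\lambda$ by \eqref{eq:poisson}. Write
\[
M_1(t)=R_te^{i\psi_t},\qquad e_p=M_p-Z_p,\qquad V_t=\int|\partial_tm_t(iy)|^2\diff\lambda(y).
\]
The next estimate is pathwise. As in Popov's criterion in control theory, it comes from pairing the input $q$ with the derivative of the output.

\begin{proposition}\label{prop:lock}
For $0\le s\le t$ and $p\ge1$,
\begin{gather}
\int_s^tV_r\diff r\le C+K^2\int_s^t|e_1(r)|^2\diff r,\label{eq:l1}\\
\Bigl|Z_p(t)-e^{ip\psi_t}\int\beta_y(R_t)^p\diff\lambda\Bigr|\le C\sqrt{V_t},\label{eq:l2}\\
\min\{R_t,|R_t-R_*|\}\le C\bigl(|e_1(t)|+\sqrt{V_t}\bigr).\label{eq:l3}
\end{gather}
\end{proposition}

\begin{proof}
Let $m=m_t(iy)$, so that $|m|\le\rho$, and let $\dot m$ be its right derivative. With $v=\dot m+ym=q-\bar qm^2$ we have $q=(v+m^2\bar v)/(1-|m|^4)$. Therefore
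\[
\re(\bar q\dot m)=\frac{|\dot m|^2+\re(\bar m^2\dot m^2)}{1-|m|^4}+\frac{y\re(\bar m\dot m)}{1-|m|^2}
\ge\frac{|\dot m|^2}2-\frac y2\,\partial_t\log(1-|m|^2).
\]
Integrate against $\lambda$ and use $q=\frac K2(Z_1+e_1)$ and $|\partial_tZ_1|\le\sqrt V$. The bounded function
\[
\mathcal L=-\int\frac y2\log(1-|m|^2)\diff\lambda-\frac K4|Z_1|^2
\]
then satisfies
\[
\partial_t\mathcal L\le-\frac V2+\frac K2|e_1|\sqrt V\le-\frac V4+\frac{K^2}4|e_1|^2 .
\]
This proves \eqref{eq:l1}.

Next, the right side of \eqref{eq:ric} factors as
\[
\dot m=-\bigl(m-e^{i\psi}\beta_y(R)\bigr)\Bigl(\bar qm+\tfrac12y+\tfrac12\sqrt{y^2+K^2R^2}\Bigr).
\]
The second factor has modulus at least $y/2$, because $|\bar qm|\le KR/2$. Thus $|m-e^{i\psi}\beta_y(R)|\le2|\dot m|/y_0$. Since $\beta_y(R)\le\beta_{y_0}(1)<1$, this gives \eqref{eq:l2}.

Finally, let $\phi(R)=\int K\bigl(y+\sqrt{y^2+K^2R^2}\bigr)^{-1}\diff\lambda$. Then $\phi(0)=K/K_c>1>\phi(1)$, and $\phi'<0$ on $(0,1]$. Hence $R_*$ is the unique root of $\phi=1$, it is simple, and $R|1-\phi(R)|\ge c\min\{R,|R-R_*|\}$ on $[0,1]$. The case $p=1$ of \eqref{eq:l2} gives $R|1-\phi(R)|\le|e_1|+C\sqrt V$, which proves \eqref{eq:l3}.
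\end{proof}

\section{Instability near incoherence}\label{sec:inst}

Proposition \ref{prop:lock} leaves open the possibility that $R_t$ stays near zero. We show that the kicks leading to a long stay form a thin set. The idea of measuring this set by comparing two trajectories comes from the analysis of perturbed gradient descent in \cite{JGNKJ}.

\begin{proposition}\label{prop:inst}
Under Assumptions \ref{a:rand} and \ref{a:lor}, there are constants $\delta,C_0>0$ such that, with $L_n=\lceil C_0\ell\rceil$, for every integer $k\ge1$,
\begin{equation}\label{eq:quiet}
\Prob\Bigl(\int_k^{k+L_n}\bigl(|M_1|^2+|M_2|^2\bigr)\diff t\le\delta^2\Bigr)\le\frac Cn .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the linear response.} For $t\ge0$ let $\kappa(t)=\int e^{i\omega t}g\diff\omega=\int e^{-yt}\diff\lambda$. Under the Laplace transform, the operator $x\mapsto x-\frac K2\kappa*x$ is multiplication by
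\[
\mathsf D(\zeta)=1-\frac K2\int\frac{\diff\lambda(y)}{\zeta+y}.
\]
On $[0,\infty)$ this function increases strictly from $1-K/K_c<0$ to $1$. Let $\gamma>0$ be its zero and put $\alpha=\gamma/2$. We have $\im\mathsf D(\zeta)\ne0$ for nonreal $\zeta$, and $\mathsf D\to1$ at infinity. Thus $|\mathsf D|\ge c$ on the line $\re\zeta=\alpha$.

In this proof, $\langle\cdot\rangle$ denotes the average over $j$, and $\|f\|^2=\int_0^\infty e^{-2\alpha t}|f|^2\diff t$. Let $\kappa_n(t)=\langle e^{i\omega t}\rangle$. Since $\E|\kappa_n-\kappa|^2\le1/n$, the event
\begin{equation}\label{eq:good}
\int_0^\infty e^{-\alpha t}|\kappa_n-\kappa|\diff t\le\delta
\end{equation}
fails with probability at most $C/(\delta^2n)$. We will choose $\delta$ small, and the constants below do not depend on it. We may assume that $n$ is large enough that $\sigma\le\delta$. On \eqref{eq:good}, the identity $\mathsf D(\gamma)=0$ gives
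\begin{equation}\label{eq:lower}
\bigl\langle|\gamma-i\omega|^{-1}\bigr\rangle\ge\Bigl|\int_0^\infty e^{-\gamma t}\kappa_n\diff t\Bigr|\ge\frac2K-\delta\ge\frac1K .
\end{equation}

\emph{Step 2: two incoherent trajectories.} Fix frequencies satisfying \eqref{eq:good}, and fix all kicks except those at time $k$. Shift this time to $0$. Let $\mathcal A\subset[-1,1]^n$ be the set of values of the remaining kick vector for which the event in \eqref{eq:quiet} occurs. Take two points of $\mathcal A$, with trajectories $z$ and $\tilde z$. On $[0,L_n]$ set
\[
v=z-\tilde z,\qquad x=\langle v\rangle,\qquad \nu=\langle|v|\rangle,\qquad\nu_0=\nu(0),
\]
and extend $x$ by zero after $L_n$. Between kicks,
\begin{equation}\label{eq:v}
\partial_tv_j=i\omega_jv_j+\frac K2\bigl(x-\bar xz_j^2\bigr)-\frac K2\overline{\tilde M_1}\,(z_j+\tilde z_j)v_j .
\end{equation}
Each later kick rotates $v_j$ by at most $\sigma$. Hence $\partial_t\nu\le K|x|+K|\tilde M_1|\nu$. By the definition of $\mathcal A$, the integrals of $|M_1|$ and $|\tilde M_1|$ over $[s,t]\subset[0,L_n]$ are at most $\delta\sqrt{t-s}$. For small $\delta$, Gr\"onwall's and Young's inequalities give
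\[
\nu(t)\le C\bar\nu(t),\quad \bar\nu(t):=e^{\alpha t/2}\nu_0+\int_0^te^{\alpha(t-s)/2}|x(s)|\diff s,\quad \|\bar\nu\|\le C(\nu_0+\|x\|).
\]

Let $x_0(t)=\langle e^{i\omega t}v(0)\rangle$, and define $f$ on $[0,\infty)$ by
\begin{equation}\label{eq:volt}
x-\frac K2\kappa*x=x_0+f .
\end{equation}
We claim that
\begin{equation}\label{eq:f}
\|f\|\le C\delta(\nu_0+\|x\|)+Ce^{-\alpha L_n}.
\end{equation}
After time $L_n$ the function $f$ is bounded, which accounts for the last term. On $[0,L_n]$, Duhamel's formula for \eqref{eq:v} splits $f$ into three parts.

The first is $\frac K2(\kappa_n-\kappa)*x$, whose norm is at most $C\delta\|x\|$ by \eqref{eq:good}.

The second comes from the kicks and the last term of \eqref{eq:v}. Since $\bar\nu$ is nondecreasing, it is bounded pointwise by $C\delta\sum_{0\le l\le t}\bar\nu(t-l)$, the sum being over integers. Its norm is at most $C\delta\|\bar\nu\|$.

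The third is $-\frac K2\int_0^tG(t,s)\bar x(s)\diff s$, where $G(t,s)=\langle e^{i\omega(t-s)}z(s)^2\rangle$. Between the times $s$ and $(s+t)/2$, each phase deviates from free rotation by at most $C\delta(1+t-s)$. Therefore
\[
|G(t,s)|\le\bigl|M_2\bigl(\tfrac{s+t}2\bigr)\bigr|+C\delta(1+t-s).
\]
By Cauchy--Schwarz, the integral of $e^{-\alpha(t-s)}|G(t,s)|$ in either variable, over $0\le s\le t\le L_n$, is at most $C\delta$. Schur's test bounds the norm of this part by $C\delta\|x\|$. This proves \eqref{eq:f}.

Plancherel's theorem on $\re\zeta=\alpha$, applied to \eqref{eq:volt}, gives $\|x\|\le C(\nu_0+\|f\|)$. For small $\delta$ we deduce $\|f\|\le C\delta\nu_0+Ce^{-\alpha L_n}$. At $\zeta=\gamma$, the Laplace transform of the left side of \eqref{eq:volt} vanishes. Thus
\begin{equation}\label{eq:cone}
\Bigl|\Bigl\langle\frac{v(0)}{\gamma-i\omega}\Bigr\rangle\Bigr|=\Bigl|\int_0^\infty e^{-\gamma t}f\diff t\Bigr|\le C\delta\nu_0+Ce^{-\alpha L_n}.
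\end{equation}

\emph{Step 3: the volume of $\mathcal A$.} Let $u_j=z_j(0-)$. By \eqref{eq:lower}, using either real or imaginary parts, we can choose signs $\mathbf s\in\{\pm1\}^n$ with $|\langle\mathbf su/(\gamma-i\omega)\rangle|\ge1/(2K)$. Suppose that $\xi$ and $\xi-\tau\mathbf s$ both belong to $\mathcal A$. Then $v_j(0)=i\sigma\tau\mathbf s_ju_j(1+O(\sigma))$ and $\nu_0\le\sigma|\tau|$. Fixing $\delta$ small enough and $C_0=2/\alpha$, we obtain from \eqref{eq:cone}
\[
|\tau|\le C\sigma^{-1}e^{-\alpha L_n}\le Cn^{-2}.
\]
Every point of the cube has the form $\xi^\circ+\tau\mathbf s$, with $\xi^\circ$ on one of the $n$ faces $\{\xi_j=-\mathbf s_j\}$, and this parametrization has Jacobian one. Hence $\mathcal A$ has volume at most $Cn2^{n-1}n^{-2}$, and its probability is at most $C/n$.
\end{proof}

\section{Uniform-in-time mean-field reduction}\label{sec:red}

We work under Assumptions \ref{a:rand} and \ref{a:an}. Theorem \ref{thm:red} is trivial unless $p\le n$ and $\ell\le n$, which we assume. Fix an integer $T\ge1$, an offset $s\in[0,1)$ and a power of two $N\in[n,2n)$. We observe the system at the times $k+s$, for $k\in J_0:=\{T,\dots,T+N-1\}$.

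We treat one band of frequencies at a time. Fix an integer $b$ with $|b|\le\sqrt{n/\ell}+1$. Let $\iota$ be the indicator of $[b,b+1)$, and let $a$ be the supremum of $A/(1+\omega^2)$ on this band. Then
\begin{equation}\label{eq:a}
g\iota\le a\le\frac{C}{1+b^2},\qquad na\ge c\ell .
\end{equation}
For a deterministic field $f$, write $F^f$ for its solution maps and define
\[
\cZ_k^f:=\E\bigl[\iota(\omega)F^f_{T,k+s}(0)^p\bigr],
\]
where $\omega$ has density $g$ and the kicks are independent and uniform. For a random field, $\cZ_k^q$ means this function evaluated at $f=q$.

\begin{proposition}\label{prop:band}
Uniformly in $T$, $s$ and $b$,
\[
\E\,\frac1N\sum_{k\in J_0}\Bigl|\frac1n\sum_{j=1}^n\iota(\omega_j)z_j(k+s)^p-\cZ_k^q\Bigr|^2\le Cpa\,\frac{\ell^3(\log n)^4}n .
\]
\end{proposition}

\subsection{Reduction to finitely many fields}

Set $\varepsilon=\sigma n^{-4}$.

\begin{lemma}\label{lem:alph}
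There is a set $\cQ$ of fields on $[0,1]$, with $\log|\cQ|\le C\ell^2$, such that every field $f$ admits $Q\in\cQ$ for which the maps without kicks satisfy
\[
|F^f_{0,r}(u)-F^Q_{0,r}(u)|\le\varepsilon\qquad\text{for }r\in\{s,1\},\ |u|=1,\ \omega\in[b,b+1].
\]
\end{lemma}

\begin{proof}
Replacing $w$ and $f$ by $e^{-ibt}w$ and $e^{-ibt}f$ reduces the claim to $b=0$. The fundamental matrices of \eqref{eq:lin} at times $s$ and $1$ are entire in $\omega$ and bounded by $C$ on $|\omega|\le2$, uniformly in $f$. Their Taylor coefficients of order $l$ are thus bounded by $C2^{-l}$.

Classify fields by the first $\lceil C\log(1/\varepsilon)\rceil$ coefficients, rounded to precision $c\varepsilon^2$. There are at most $\exp(C\ell^2)$ classes. For suitable constants, the matrices of two fields in one class differ on $[0,1]$ by at most a prescribed small multiple of $\varepsilon$. Since $|w_2|\ge e^{-K/2}$, the corresponding maps differ by at most $\varepsilon$. Take one field from each nonempty class.
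\end{proof}

We call the elements of $\cQ$ \emph{letters}. A \emph{word} $(Q_k)_{k\in I}$ defines a field, by placing $Q_k$ on $[k,k+1)$. Let $\cF_k$ be generated by the frequencies and the kicks up to time $k$. The restriction of $q$ to $[k,k+1)$ is $\cF_k$-measurable. Let $Q_k$ be the first letter, in a fixed ordering, that approximates it as in Lemma \ref{lem:alph}. We call $\mathbf Q=(Q_k)_{k\in J_0}$ the \emph{actual word}.

\begin{lemma}\label{lem:couple}
There are $\cF_k$-measurable variables $\tilde\xi_{j,k}$, $k\in J_0$, with $\tilde\xi_{j,T}=\xi_{j,T}$, such that $(\tilde\xi_{j,k})_j$ is uniform on $[-1,1]^n$ given $\cF_{k-1}$, and the following holds. Let $F^j$ be the solution maps with frequency $\omega_j$, field $\mathbf Q$ and kicks $\tilde\xi_{j,\cdot}$. With probability at least $1-2n^{-2}$,
\[
\iota(\omega_j)\,\bigl|z_j(k+s)-F^j_{T,k+s}(z_j(T))\bigr|\le\varepsilon\qquad\text{for all $j$ and all }k\in J_0 .
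\]
Moreover, $|\cZ_k^q-\cZ_k^{\mathbf Q}|\le Cn^{-3}$.
\end{lemma}

\begin{proof}
For $\omega_j$ in the band, write $z_j((k+1)-)=e^{i\vartheta_{j,k}}F^{Q_k}_{0,1}(z_j(k))$, using the map without kicks. The angle $\vartheta_{j,k}$ is $\cF_k$-measurable and $|\vartheta_{j,k}|\le2\varepsilon$. For other $j$ put $\vartheta_{j,k}=0$. Define
\[
\tilde\xi_{j,k+1}=\xi_{j,k+1}+\vartheta_{j,k}/\sigma\pmod 2,
\]
with values in $[-1,1)$. These variables have the required conditional law. Each reduction modulo $2$ is nontrivial with probability at most $\varepsilon/\sigma=n^{-4}$. If none is nontrivial, induction gives $z_j(k)=F^j_{T,k}(z_j(T))$ exactly, for all $k\in J_0$ and all $\omega_j$ in the band. Lemma \ref{lem:alph} with $r=s$ then proves the first claim.

By the mean value property, the starting point $0$ in the definition of $\cZ_k^f$ may be replaced by an independent uniform point of the circle. Apply the same coupling to this single oscillator, with a deterministic field $f$ and its word. The two expectations differ by at most $p\varepsilon+2Nn^{-4}\le Cn^{-3}$.
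\end{proof}

From now on all kicks are the $\tilde\xi_{j,k}$. Those at times $\ge k$ are i.i.d.\ and independent of $\cF_{k-1}$. In particular, for any \emph{fixed} word, the solution maps of the $n$ oscillators are i.i.d.

\subsection{Estimates in the Dirichlet space}

For $\chi(u)=\sum_lc_lu^l$ holomorphic in the disc, let
\[
\cD(\chi)=\frac1\pi\int_{|u|<1}|\chi'|^2=\sum_{l\ge1}l|c_l|^2 .
\]
The following lemma is a dual, discrete-time counterpart of Dietert's energy estimate \cite{D16}, in which the $l$-th harmonic has weight $1/l$.

\begin{lemma}\label{lem:dir}
Fix a field, a sequence of kicks, an interval of integers $I$ with first element $k_I$, and a unit vector $X\in\C^I$. Let $\chi_\omega(u)=\sum_{k\in I}\bar X_kF_{k_I,k+s}(u)^p$. Then
\[
\int\iota(\omega)\,\cD(\chi_\omega)\,g(\omega)\diff\omega\le Cpa .
\]
\end{lemma}

\begin{proof}
The Hermitian form associated with $\cD$ is invariant under composition with automorphisms of the disc. For real $\omega$ and $k\le l$, it follows that
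\[
\cD\bigl(F_{k_I,l+s}^p,F_{k_I,k+s}^p\bigr)=\cD\bigl(F_{k+s,l+s}^p,u^p\bigr)=p\,\Gamma_{kl}(\omega),
\]
where $\Gamma_{kl}(\omega)$ is the coefficient of $u^p$ in $F_{k+s,l+s}(u)^p$. This coefficient is bounded and holomorphic in the upper half-plane. We have $\Gamma_{kk}=1$, and for $k<l$ Lemma \ref{lem:contr} gives
\[
|\Gamma_{kl}(b+i)|\le\sup_{|u|\le1}\bigl|F_{k+s,l+s}(u)^p-F_{k+s,l+s}(0)^p\bigr|\le Ce^{-(l-k)}.
\]
Now $\cD(\chi_\omega)\ge0$ and $g\iota\le2\pi aP_1(\cdot-b)$. By the Poisson formula, the integral in the statement is at most
\[
4\pi ap\sum_{k\le l}|X_k||X_l||\Gamma_{kl}(b+i)|\le Cpa.\qedhere
\]
\end{proof}

The Dirichlet integral does not control values on the circle. One kick repairs this, at a cost that is only logarithmic in $\sigma$.

\begin{lemma}\label{lem:kick}
Let $\chi$ be holomorphic in the disc and continuous on its closure. Let $|u|\le1$, let $\xi$ be uniform on $[-1,1]$, and set $\Delta=\chi(ue^{i\sigma\xi})-\chi(0)$. For an absolute constant $C_1$,
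\[
\E|\Delta|^2\le C_1\ell\,\cD(\chi),\qquad\Prob\bigl(|\Delta|^2>C_1\ell\,\cD(\chi)\bigr)\le n^{-2}.
\]
\end{lemma}

\begin{proof}
Split the series for $\Delta$ at $l_0=\lceil\pi n^2/\sigma\rceil$. By Cauchy--Schwarz, the squared modulus of the first part is at most $(1+\log l_0)\cD(\chi)$. The angle $\sigma\xi$ has density at most $1/(2\sigma)$. By Parseval's identity, the second part therefore has second moment at most $\pi\cD(\chi)/(\sigma l_0)\le n^{-2}\cD(\chi)$. Both claims follow, the second by Markov's inequality.
\end{proof}

\subsection{Sampling on dyadic time scales}

Consider the dyadic intervals obtained by repeatedly halving $J_0$. Write $J^+$ for the parent of $J$, and give $J_0$ a formal parent $\infty$. Define the vectors
\[
U_j^J=\bigl(\iota(\omega_j)F^j_{k_J,k+s}(0)^p\bigr)_{k\in J},\qquad
U_j^\infty=\bigl(\iota(\omega_j)F^j_{T,k+s}(z_j(T))^p\bigr)_{k\in J_0}.
\]
Thus $U_j^J$ follows the $j$-th oscillator after a restart at the center of the disc. The increment
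\[
D_j^J=U_j^{J^+}\big|_J-U_j^J\in\C^J
\]
measures the effect of restarting earlier. For $I\subset J$ and $X\in\C^I$, we write $\langle X,D\rangle=\sum_{k\in I}\bar X_kD(k)$. Norms of vectors are Euclidean. With a sufficiently large constant $C_2$, set
\[
H=\lceil C_2\ell^2\rceil,\qquad B^2=C_2\ell\,npa .
\]

\begin{lemma}\label{lem:order}
With probability at least $1-n^{-2}$, for all dyadic $I\subset J$, all unit vectors $X\in\C^I$ and all integers $r\ge H|I|$,
\begin{equation}\label{eq:order}
\#\bigl\{j:|\langle X,D_j^J\rangle|>B/\sqrt r\bigr\}\le r .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $r\le n$. Fix $I$, and let $J'$ be $I$ or one of its ancestors, possibly $\infty$. At time $k_I$, the solution defining $U_j^{J'}$ equals $u_je^{i\sigma\tilde\xi_{j,k_I}}$, where $|u_j|\le1$ and $u_j$ is $\cF_{k_I-1}$-measurable. If that solution restarts at $k_I$, then $u_j=0$.

Fix also $X$, $r$ and a word on $I$. Let $\chi_j$ be $\iota(\omega_j)$ times the function in Lemma \ref{lem:dir}, formed with this word and with the frequency and kicks of oscillator $j$. It involves only kicks after time $k_I$. Put
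\[
\Delta_j=\chi_j\bigl(u_je^{i\sigma\tilde\xi_{j,k_I}}\bigr)-\chi_j(0).
\]
When the actual word agrees on $I$ with the fixed one, $\Delta_j=\langle X,U_j^{J'}-U_j^I\rangle$.

The variables $\cD(\chi_j)$ are i.i.d.\ with mean at most $Cpa$. For a suitable $C_3$, the number of $j$ with $\cD(\chi_j)>C_3npa/r$ is therefore binomial with mean at most $r/100$. Next, condition on $\cF_{k_I-1}$ and on the kicks after $k_I$. By Lemma \ref{lem:kick}, the number of $j$ with $|\Delta_j|^2>C_1\ell\cD(\chi_j)$ is a sum of independent indicators, with mean at most $1/n\le r/100$. Apply Lemma \ref{lem:conc}(i) to both counts. With probability at least $1-2e^{-r/2}$,
\[
|\Delta_j|^2\le C_1C_3\,\ell npa/r\le B^2/(16r)\qquad\text{for all but $r/2$ indices.}
\]

Take a union bound over the at most $Cn^2$ pairs $(I,J')$, the words on $I$, an $n^{-2}$-net of the unit sphere of $\C^I$, and $r\ge H|I|$. There are at most $\exp(C\ell^2|I|)$ choices of a word and a net point. The total failure probability is thus at most $n^{-2}$ when $C_2$ is large. Letters before $I$ do not enter this union bound, since they affect only the $u_j$.

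On $I$ we have $D_j^J=(U_j^{J^+}-U_j^I)-(U_j^J-U_j^I)$. This proves \eqref{eq:order} on the net with $B/2$ in place of $B$. Passing to a general $X$ changes each inner product by at most $2\sqrt N\,n^{-2}$, which is at most $B/(2\sqrt r)$ by \eqref{eq:a}.
\end{proof}

Lemma \ref{lem:order} leaves $H|J|$ oscillators uncontrolled on $J$. For the longest intervals this is the entire population. The next lemma controls them by applying \eqref{eq:order} on shorter and shorter subintervals, which halves the number of exceptions at each step.

\begin{lemma}\label{lem:exc}
On the event of Lemma \ref{lem:order}, for every dyadic $J$, every unit vector $X\in\C^J$ and every set $S$ of at most $H|J|$ indices,
\[
\sum_{j\in S}|\langle X,D_j^J\rangle|\le\Lambda\sqrt{|J|},\qquad\Lambda:=2H+2B\sqrt H\log_2N .
\]
\end{lemma}

\begin{proof}
Fix $J$. Let $\Phi_L$ be the supremum of $\sum_{j\in S}|\langle X,D_j^J\rangle|$ over dyadic $I\subset J$ of length $L$, unit vectors $X\in\C^I$, and sets with $|S|\le HL$. Clearly $\Phi_1\le2H$.

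Suppose instead that $|S|\le2HL$, with $I$ and $X$ as above. By \eqref{eq:order} with $r=HL$, at most $HL$ terms exceed $B/\sqrt{HL}$. The sum is therefore at most $\Phi_L+2B\sqrt{HL}$. A unit vector on an interval of length $2L$ splits into two halves whose norms add up to at most $\sqrt2$. Hence
\[
\frac{\Phi_{2L}}{\sqrt{2L}}\le\frac{\Phi_L}{\sqrt L}+2B\sqrt H ,
\]
and iteration proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:band}]
Let $J\ne J_0$. If the actual word is replaced by a fixed word on $J^+$, the vectors $D_j^J$ become i.i.d. Denote their mean, a function of the word, by $\mathsf m^J$. Define $\mathsf u_k$ in the same way from $U_j^{\{k\}}$. Evaluating these means at the actual word and telescoping, we obtain
\begin{multline}\label{eq:tele}
\sum_jU_j^\infty(k)-n\cZ_k^{\mathbf Q}=\sum_jD_j^{J_0}(k)\\
+\sum_{J\ni k,\,J\ne J_0}\ \sum_j\bigl(D_j^J-\mathsf m^J\bigr)(k)+\sum_j\bigl(U_j^{\{k\}}-\mathsf u_k\bigr).
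\end{multline}
We bound the three terms in $\C^{J_0}$, on the event of Lemma \ref{lem:order}.

Since $n\le HN$, Lemma \ref{lem:exc} bounds the norm of the first term by $\Lambda\sqrt N$.

For the second, fix $J\ne J_0$ of length $L$, a word on $J^+$, and $X$ in a $\frac12$-net of the unit sphere of $\C^J$. The variables $Y_j=\re\langle X,D_j^J\rangle$ are i.i.d. Lemma \ref{lem:kick}, applied to the kick at time $k_J$, and Lemma \ref{lem:dir} give $n\E Y_j^2\le B^2$. Let $Y_j'$ be the point of $[-\tau,\tau]$ nearest to $Y_j$, where $\tau=B/\sqrt{HL}$. Then
\[
n\E|Y_j-Y_j'|\le B^2/\tau=B\sqrt{HL}.
\]
By Lemma \ref{lem:conc}(ii), $\sum_j(Y_j'-\E Y_j')\le3B\sqrt{HL}$ with probability at least $1-e^{-HL}$. There are at most $(5|\cQ|)^{2L}$ choices of the word and $X$. So this inequality holds for all of them, and for all $J$, with probability at least $1-n^{-2}$.

Now take the actual word. By \eqref{eq:order}, at most $HL$ indices have $Y_j\ne Y_j'$, and Lemma \ref{lem:exc} gives $\sum_j|Y_j-Y_j'|\le\Lambda\sqrt L$. Combining these bounds with Lemma \ref{lem:conc}(iii), we find
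\[
\Bigl|\sum_j(D_j^J-\mathsf m^J)\Bigr|\le C\Lambda\sqrt L .
\]
Intervals of equal length are disjoint, so each of the $\log_2N$ generations contributes a vector of norm at most $C\Lambda\sqrt N$.

For a fixed letter, the variables $U_j^{\{k\}}$ are i.i.d.\ and bounded by $\iota(\omega_j)$. Apply Lemma \ref{lem:conc}(ii) to their real and imaginary parts, with both signs, and take a union bound over letters and $k$. With probability at least $1-n^{-2}$, every coordinate of the third term is at most $C(\sqrt{naH}+H)\le C\Lambda$ in modulus.

Thus \eqref{eq:tele} has norm at most $C\Lambda\sqrt N\log n$, outside an event of probability $3n^{-2}$. By \eqref{eq:a} we have $H\le CB\sqrt H$, so $\Lambda^2\le C\ell^3npa(\log n)^2$. Dividing the squared norm by $n^2N$ gives the stated bound. The errors in Lemma \ref{lem:couple} and the exceptional events add at most $Cn^{-2}\le Ca/n$.
\end{proof}

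\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Sum Proposition \ref{prop:band} over the bands using Minkowski's inequality. By \eqref{eq:a}, the sum of $\sqrt a$ over the bands is at most $C\log n$. The remaining frequencies have probability at most $C\sqrt{\ell/n}$, so the fraction of oscillators outside the bands has second moment at most $C\ell/n$. Therefore
\[
\E\,\frac1N\sum_{k\in J_0}|M_p(k+s)-\tilde Z_k|^2\le Cp\,\frac{\ell^3(\log n)^6}n ,
\]
where $\tilde Z_k$ is defined like $\cZ_k^q$ but without the factor $\iota$.

By \eqref{eq:poisson}, we may compare $\tilde Z_k$ with $Z_p(k+s)$ on the line $\im\omega=y_0$. To pass from $F^q_{T,k+s}(0)$ to $m_{k+s}$, change the starting point from $0$ to $m_T$ and remove the kicks one at a time. By Lemma \ref{lem:contr}, the total change is at most $C(e^{-y_0(k-T)}+\sigma)$, and both values have modulus at most $\rho$. Hence
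\[
\frac1N\sum_{k\in J_0}|\tilde Z_k-Z_p(k+s)|^2\le C\Bigl(\frac1N+\sigma^2\Bigr)\le\frac Cn .
\]
Integrating over $s\in[0,1)$ proves the estimate on $[T,T+N]$ for integers $T\ge1$. Any interval of length $n$ in $[0,\infty)$ is covered by one such interval and an interval of length one, whose contribution is at most $4/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\mathfrak r=\ell^3(\log n)^6/n$. We may assume $\ell\le n$, so that $L_n\le Cn$. Define
\[
d_t^2=|e_1(t)|^2+|e_2(t)|^2+V_t .
\]
By Theorem \ref{thm:red} and \eqref{eq:l1}, the integral of $\E d_t^2$ over any interval of length $n+L_n$ is at most $Cn\mathfrak r$.

Consider a block $[k,k+L_n]$, with $k\ge1$ an integer, on which $\int d_t^2\diff t\le\delta_1$ for a small constant $\delta_1$. Since $\bigl||Z_1|-R_t\bigr|\le d_t$, estimate \eqref{eq:l3} gives
\[
\min\bigl\{|Z_1|,\bigl||Z_1|-R_*\bigr|\bigr\}\le Cd_t .
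\]
The function $Z_1$ is $(y_1+K)$-Lipschitz. If $|Z_1|$ took the value $R_*/2$ in the block, we would have $d_t\ge c$ on a subinterval of length $c$. This is impossible for small $\delta_1$, so two cases remain.

If $|Z_1|>R_*/2$ throughout the block, then $|R_t-R_*|\le Cd_t$ there. If $|Z_1|<R_*/2$ throughout, then $R_t\le Cd_t$. In that case \eqref{eq:l2} and $\beta_y(R)\le CR$ also give $|M_2|\le Cd_t$, so the event in \eqref{eq:quiet} occurs when $\delta_1$ is small enough. Call that event $E_k$. Using $|R_t-R_*|\le1$ when $\int d_t^2\diff t>\delta_1$, we obtain for every block
\[
\int_k^{k+L_n}|R_t-R_*|^2\diff t\le CL_n\int_k^{k+L_n}d_t^2\diff t+L_n\mathbf 1_{E_k}.
\]
Cover $[T+1,T+n]$ by consecutive blocks and apply Proposition \ref{prop:inst}. This yields
\begin{equation}\label{eq:R}
\frac1n\int_T^{T+n}\E|R_t-R_*|^2\diff t\le C\ell\mathfrak r .
\end{equation}

By \eqref{eq:pls} and \eqref{eq:l2}, the $p$-th Fourier coefficients of $\mu_t^n$ and $\mu_*^{\psi_t}$ differ by at most $|e_p|+C\sqrt{V_t}+C|R_t-R_*|$. Lemma \ref{lem:w2} therefore gives
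\[
\dist(\mu_t^n)^2\le C\Bigl(\sum_{p\ge1}\frac{|e_p(t)|^2}{p^2}+V_t+|R_t-R_*|^2\Bigr).
\]
Use Theorem \ref{thm:red} for $p\le n$ and $|e_p|\le2$ for $p>n$. The averaged expectation of the sum is then at most $C\mathfrak r\log n\le C\ell\mathfrak r$. Together with \eqref{eq:R} and the bound on $d_t$, this proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kopell}]
Let $A_k=\frac1n\int_{kn}^{(k+1)n}\dist(\mu_t^n)^2\diff t$. Let $G(\boldsymbol\omega,\theta)$ be the mean of $A_0$ given the frequencies $\boldsymbol\omega$ and the initial phases $\theta$, and put $G_*(\boldsymbol\omega)=\sup_\theta G(\boldsymbol\omega,\theta)$. Since $G$ is continuous in $\theta$, near-maximizers can be chosen measurably from a countable dense set. Assumption \ref{a:rand} allows such initial phases, so Theorem \ref{thm:main} gives $\E G_*\le C\ell\mathfrak r$. Hence $G_*\le C\ell\mathfrak r/\eta$ with probability at least $1-\eta$.

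Fix such frequencies and any initial phases. The Markov property gives $\E[A_k\mid\cF_{kn}]\le G_*$. By the strong law for bounded martingale differences, the averages of the $A_k$ have upper limit at most $G_*$ almost surely. This is the first claim. The second follows from Markov's inequality in the time variable.
\end{proof}

\appendix
\section{Concentration and transport estimates}\label{app}

The first two statements below are the Chernoff and Bernstein inequalities; see \cite[Chapter 2]{BLM}. The third is the usual volume bound for nets.

\begin{lemma}\label{lem:conc}
\leavevmode
\begin{enumerate}
\item[(i)] If $S$ is a sum of independent indicators with $\E S\le r/100$, then $\Prob(S\ge r/4)\le(4e/100)^{r/4}\le e^{-r/2}$.
\item[(ii)] If the $Y_j$ are independent and real, $|Y_j|\le\tau$ and $\sum_j\E Y_j^2\le v$, then for $x>0$,
\[
\Prob\Bigl(\sum_j(Y_j-\E Y_j)>\sqrt{2vx}+\tau x\Bigr)\le e^{-x}.
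\]
\item[(iii)] The unit sphere of $\C^L$ contains an $\eta$-net with at most $(1+2/\eta)^{2L}$ points. For a $\frac12$-net, every $D\in\C^L$ satisfies $|D|\le2\max_X\re\langle X,D\rangle$, the maximum being over the net.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:w2}
Let $\mu,\nu$ be probability measures on the circle, and suppose that $\nu\ge c_0\diff\theta/2\pi$ with $c_0>0$. Then
\[
W_2^2(\mu,\nu)\le\frac8{c_0}\sum_{p\ge1}\frac1{p^2}\Bigl|\int e^{ip\theta}\diff(\mu-\nu)\Bigr|^2 .
\]
\end{lemma}

\begin{proof}
Peyre's inequality \cite{P18} states that
\[
W_2(\mu,\nu)\le2\sup\Bigl\{\int\varphi\diff(\mu-\nu):\int|\varphi'|^2\diff\nu\le1\Bigr\}.
\]
Any such real $\varphi$ satisfies $\sum_{p\in\mathbb Z}p^2|\hat\varphi_p|^2\le1/c_0$. The claim follows by Cauchy--Schwarz.
\end{proof}

\end{document}
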